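\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\m}{\vec m}
\newcommand{\A}{\vec A}
\newcommand{\U}{\vec U}
\newcommand{\V}{\vec V}
\newcommand{\W}{\vec W}
\newcommand{\e}{\vec e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Counting the self-similar solutions of the one-dimensional Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the self-similar solutions of the one-dimensional Landau--Lifshitz--Gilbert (LLG) equation that start from a given step function, for every Gilbert damping $\alpha\in(0,1)$ and every size of the jump. A solution always exists. It is unique exactly when the angle of the jump lies below a first threshold. There are infinitely many exactly when the angle is at least $2\arctan\sinh(\pi\sqrt{1-\alpha^2}/(2\alpha))$.

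We also prove the conjecture of Guti\'errez and de Laire that every nonconstant member of their family has a discontinuous initial value if $\alpha<1$. We disprove their conjecture on the large-amplitude limit, and we find the optimal rate of convergence of the limiting vectors as $\alpha\to0$. The main tool is an exact reduction of the Serret--Frenet system to a scalar delay equation with a positive coefficient.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

This paper concerns the Landau--Lifshitz--Gilbert equation on the line,
\begin{equation}\label{LLG}\tag{LLG}
\partial_t\m=\beta\,\m\times\m_{ss}-\alpha\,\m\times(\m\times\m_{ss}),\qquad s\in\R,\quad t>0,
\end{equation}
which governs the spin $\m(s,t)\in\S^2$ of a ferromagnetic chain. Here $\alpha\in[0,1]$ is the Gilbert damping and $\beta=\sqrt{1-\alpha^2}$. The endpoints $\alpha=0$ and $\alpha=1$ are the Schr\"odinger map equation and the harmonic map heat flow. See \cite{survey} for background.

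By a self-similar solution we mean a solution $\m(s/\sqrt t)$ with a profile $\m\in C^2(\R;\S^2)$. The initial data compatible with this scaling are the steps
\begin{equation}\label{step}
\A^+\chi_{(0,\infty)}+\A^-\chi_{(-\infty,0)},\qquad \A^\pm\in\S^2.
\end{equation}
Let $\vartheta\in[0,\pi]$ be the angle between $\A^+$ and $\A^-$. We denote by $N_\alpha(\vartheta)$ the number of self-similar solutions that converge to \eqref{step} for every $s\ne0$ as $t\to0^+$. By rotation invariance, it depends only on $\alpha$ and $\vartheta$.

Guti\'errez and de Laire \cite{GdL1} studied the profiles $\m_{c,\alpha}$, $c\ge0$, given by the Serret--Frenet system
\begin{equation}\label{SF}
\m'=ce^{-\alpha s^2/4}\,\vec n,\qquad
\vec n'=-ce^{-\alpha s^2/4}\,\m+\frac{\beta s}{2}\,\vec b,\qquad
\vec b'=-\frac{\beta s}{2}\,\vec n,
\end{equation}
with $(\m,\vec n,\vec b)(0)$ equal to the canonical basis $(\e_1,\e_2,\e_3)$. Their main theorem \cite[Theorem 1.1]{GdL1} states that $\m_{c,\alpha}(s/\sqrt t)$ is a smooth solution of \eqref{LLG}, and that it converges, pointwise and in $L^p$ for $1<p<\infty$, to a step with values
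\begin{equation}\label{Apm}
\A^+_{c,\alpha}=(A_1,A_2,A_3),\qquad \A^-_{c,\alpha}=(A_1,-A_2,-A_3).
\end{equation}
The angle of this step is given by $\cos(\vartheta/2)=|A_1|$. The theorem does not say which steps occur, or how often.

At the endpoints the answer follows from explicit formulae. If $\alpha=0$, then $A_1=e^{-\pi c^2/2}$ by the work of Guti\'errez, Rivas and Vega \cite{GRV}, so each angle $\vartheta<\pi$ occurs once. If $\alpha=1$, then $\A^+_{c,1}=(\cos c\sqrt\pi,\sin c\sqrt\pi,0)$, so each angle occurs infinitely often.

For $0<\alpha<1$, it is shown in \cite[Proposition 1.5]{GdL1} that the step is a true jump for small $c$, and for $\alpha$ near the endpoints (with some values of $c$ excluded). The strongest later results known to us are in \cite[Theorems 1.2 and 1.3]{GdL2}. For small $\vartheta$ there is a self-similar solution, which is stable and is unique under a smallness condition on the solution. For given $k$ and $\vartheta\in(0,\pi)$, one has $N_\alpha(\vartheta)\ge k$ if $\alpha$ is close enough to $1$.

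Our first result covers all dampings and all angles. Throughout the paper,
\begin{equation}\label{kappa}
\kappa=\frac{\pi\beta}{2\alpha},\qquad \vartheta_*=2\arctan(\sinh\kappa),
\end{equation}
so that $\cos(\vartheta_*/2)=1/\cosh\kappa$ and $\sin(\vartheta_*/2)=\tanh\kappa$.

\begin{thm}\label{main}
Let $\alpha\in(0,1)$. There is a sequence $(\vartheta_j)_{j\ge1}$ in $(0,\vartheta_*)$, depending on $\alpha$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $N_\alpha(0)=1$, $N_\alpha(\pi)=\infty$ (even modulo rotations), and for $0<\vartheta<\pi$,
\begin{equation}\label{count}
N_\alpha(\vartheta)=1+2\,\#\{j:\vartheta_j<\vartheta\}+\#\{j:\vartheta_j=\vartheta\}.
\end{equation}
\item The sequence is strictly increasing from some index on, and
\[
\vartheta_*-\vartheta_j\sim\frac{\kappa}{\cosh\kappa}\,\frac1{\ln j}\qquad\text{as }j\to\infty .
\]
\item Every step \eqref{step} is the initial value of a self-similar solution. There is exactly one such solution if and only if $\vartheta<\vartheta_u:=\min_j\vartheta_j$. There are infinitely many if and only if $\vartheta\ge\vartheta_*$. Moreover,
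\[
\ln N_\alpha(\vartheta)\sim\frac{\kappa}{\cosh\kappa}\,\frac1{\vartheta_*-\vartheta}\qquad\text{as }\vartheta\to\vartheta_*^-.
\]
\item $\vartheta_u\ge\pi-C\alpha$ for an absolute constant $C$.
\end{enumerate}
\end{thm}

Thus, for a fixed angle $\vartheta\in(0,\pi)$, the self-similar solution is unique when the damping is weak. There are infinitely many precisely when $\beta/\alpha\le\frac2\pi\operatorname{arsinh}\tan(\vartheta/2)$.

Theorem \ref{main} comes from the following description of $\A^+_{c,\alpha}$ as a function of $c$.

\begin{thm}\label{vector}
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\in[0,1)$ and $c>0$, then $A_3>0$. In particular $\A^+_{c,\alpha}\ne\A^-_{c,\alpha}$.
\item If $\alpha\in(0,1)$, there are numbers $\beta/\sqrt{2e\alpha}<c_1<c_2<\cdots$ such that
\[
A_1=\prod_{j\ge1}\Big(1-\frac{c^2}{c_j^2}\Big),\qquad
\max_{c_j\le c\le c_{j+1}}|A_1|>\frac1{\cosh\kappa}\quad\text{for all }j\ge1 .
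\]
\item If $\alpha\in(0,1)$, then as $c\to\infty$,
\begin{gather*}
A_1+iA_2=\frac{e^{ic\sqrt{\pi/\alpha}}}{\cosh\kappa}+O\Big(\frac1{\ln c}\Big),\\
A_3=\tanh\kappa-\frac{\kappa+o(1)}{2\cosh^2\kappa\,\ln c},\qquad
\partial_cA_3\sim\frac{\kappa}{2\cosh^2\kappa}\,\frac1{c\ln^2c}.
\end{gather*}
\end{enumerate}
\end{thm}

Our last result gives the rate of convergence to the undamped case.

\begin{thm}\label{small}
For every $M>0$ there is a constant $C(M)$ such that
\[
|\A^+_{c,\alpha}-\A^+_{c,0}|\le C(M)\,\alpha\qquad\text{for }c\in[0,M],\ \alpha\in[0,1].
\]
The rate is optimal for every $c>0$, since $A_1=e^{-\pi c^2/2}\big(1-\frac\pi2c^4\alpha+o(\alpha)\big)$ as $\alpha\to0^+$.
\end{thm}

These statements relate to the questions raised in \cite{GdL1} as follows.
\begin{enumerate}[label=(\alph*)]
\item Theorem \ref{vector}(i) is the conjecture in \cite[Remark 1.6]{GdL1}. Theorem \ref{main}(iii) solves, for all $\alpha\in(0,1)$, the inverse problem posed in \cite[Section 5]{GdL1}.
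\item In the same section it is conjectured that $A_3$ increases to $1$ as $c\to\infty$. By Theorem \ref{vector}(iii), $A_3$ is eventually increasing, but its limit is $\tanh\kappa<1$. The gap can be hard to see numerically: $\tanh\kappa\approx0.9985$ for $\alpha=0.4$.
\item In place of the bound in Theorem \ref{small}, the rate $\sqrt\alpha|\ln\alpha|$ is proved in \cite[Theorem 1.4]{GdL1}, and $\alpha|\ln\alpha|$ is conjectured in \cite[Section 5]{GdL1}.
\item We do not prove that the whole sequence $(\vartheta_j)$ is increasing, so we do not identify $\vartheta_u$ with $\vartheta_1$. Also, uniqueness in Theorem \ref{main} is among self-similar solutions of arbitrary size, and not among all solutions of \eqref{LLG}.
\end{enumerate}

The main step is to show that $A_1$ is the value at infinity of the solution of a scalar delay equation with a positive coefficient. This makes $A_1$ the partition function of a gas of hard rods of length $2\alpha$, at activity $-c^2$. The reality of its zeros is then a continuous analogue of theorems of Heilmann and Lieb \cite{HL} and Chudnovsky and Seymour \cite{CS}, and we give a direct proof.

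System \eqref{SF} also describes a two-level quantum system driven by a chirped Gaussian pulse, for which approximate formulae were derived by Vasilev and Vitanov \cite{VV}. We borrow two ideas from that field. One is Demkov's exponential model \cite{Demkov}, which is solvable by Bessel functions and appears here as the limit $c\to\infty$. The other is continuation to complex values of the independent variable, as in the work of Davis and Pechukas \cite{DP}.

Section \ref{sec2} reduces the count to the study of $A_1$. Section \ref{sec3} contains the analysis of \eqref{SF}, and the theorems are proved in Section \ref{sec4}.

\section{Self-similar solutions of the LLG equation}\label{sec2}

The classification below is derived in \cite[Section 2]{GdL1} for profiles that have a Frenet frame. We include a proof that does not assume one.

\begin{lemma}\label{classif}
The profiles of self-similar solutions are the maps $\mathcal R\m_{c,\alpha}$ with $c\ge0$ and $\mathcal R\in SO(3)$. The profile determines $c$, and it determines $\mathcal R$ if $c>0$. For $0<\vartheta<\pi$,
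\begin{equation}\label{Nlevel}
N_\alpha(\vartheta)=\#\{c>0:\ |A_1|=\cos(\vartheta/2)\}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $\vec v=\m''+|\m'|^2\m$ is orthogonal to $\m$, and the equation for the profile is $\alpha\vec v+\beta\,\m\times\vec v=-\frac s2\m'$. Since $\alpha^2+\beta^2=1$, this is equivalent to
\[
\m''+|\m'|^2\m=-\frac s2\,(\alpha\m'-\beta\,\m\times\m').
\]
This regular ODE is invariant under $SO(3)$. By \eqref{SF}, $\m_{c,\alpha}$ is its solution with $\m(0)=\e_1$ and $\m'(0)=c\e_2$. Any initial condition with $|\m'(0)|=c$ is a rotation of this one, and the rotation is unique if $c>0$.

By \eqref{Apm}, $\A^+_{c,\alpha}\cdot\A^-_{c,\alpha}=2A_1^2-1$. If this equals $\cos\vartheta\in(-1,1)$, exactly one rotation maps $(\A^+_{c,\alpha},\A^-_{c,\alpha})$ to $(\A^+,\A^-)$. This gives \eqref{Nlevel}.
\end{proof}

\section{Integration of the Serret--Frenet system}\label{sec3}

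\subsection{Reduction to a delay equation}

We write $\A=\A^+_{c,\alpha}$. For $s\ge0$ put $x=s^2/4$, and denote $d/dx$ by a dot. For any $\vec a\in\R^3$, the function $\V=(\m\cdot\vec a,\,\vec n\cdot\vec a,\,\vec b\cdot\vec a)$ is the solution of
\begin{equation}\label{S}
\dot{\V}=\V\times(\beta\e_1+\Omega\e_3),\qquad \Omega(x)=c\,e^{-\alpha x}x^{-1/2},
\end{equation}
with $\V(0)=\vec a$. The scalar product of two solutions is constant, and their cross product is again a solution. We single out the solutions $\U$ and $\W$ with
\[
\U(0)=\e_3,\qquad \W(0)=\A .
\]
Then $U_1(\infty)=A_3=\U\cdot\W$, and $\W$ is the only solution that tends to $\e_1$ at infinity.

\begin{lemma}\label{positive}
If $\alpha\in[0,1)$ and $c>0$, then $A_3>0$.
\end{lemma}

\begin{proof}
By \eqref{S}, the derivative of $\beta U_1-\Omega(1-U_3)$ is $-\dot\Omega\,(1-U_3)$. Since $0\le1-U_3\le\beta x$ and $\dot\Omega<0$, integration gives
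\[
\beta A_3=\int_0^\infty|\dot\Omega|\,(1-U_3)\,dx .
\]
The integral is positive, because the constant $\e_3$ does not solve \eqref{S} when $\beta>0$.
\end{proof}

For $T>\alpha$ we set
\[
\theta(T)=\arctan\sqrt{T^2-\alpha^2},\qquad
w(T)=\theta'(T)=\frac{T}{(T^2+\beta^2)\sqrt{T^2-\alpha^2}},
\]
and we set $\theta=w=0$ for $T\le\alpha$. For $\lambda\in\C$, let $\Phi$ be the absolutely continuous solution of
\begin{equation}\label{delay}
\Phi'(T)=-\lambda\,w(T)\,\Phi(T-2\alpha),\qquad \Phi=1\ \text{ on }(-\infty,\alpha].
\end{equation}
The $n$-th term of its Picard series is bounded by $(|\lambda|\theta)^n/n!$. Hence $\Phi(T)$ is entire in $\lambda$ and $|\Phi|\le e^{\pi|\lambda|/2}$. As $T\to\infty$, $\Phi(T)$ converges locally uniformly in $\lambda$ to the entire function
\begin{equation}\label{rods}
F(\lambda)=1+\sum_{n\ge1}(-\lambda)^n\int_{\{T_{k+1}-T_k\ge2\alpha,\ 1\le k<n\}}w(T_1)\cdots w(T_n)\,dT_1\cdots dT_n .
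\end{equation}

\begin{prop}\label{repr}
Let $\alpha\in[0,1]$, $c\ge0$ and $\lambda=c^2$. Then
\begin{equation}\label{Aformula}
A_1=F(c^2),\qquad
A_2+iA_3=\frac{c}{\sqrt\pi}\int_0^\infty\frac{\Phi(r-\alpha)}{(r+\alpha-i\beta)\sqrt r}\,dr .
\end{equation}
Moreover, $\W(x)$ extends to an entire function of $c$, and $\W(x)\to\e_1$ as $x\to\infty$, locally uniformly in $c\in\C$. If $\alpha>0$, then $|F(c^2)|\le e^{|c|\sqrt{\pi/\alpha}}$ for all $c\in\C$.
\end{prop}

\begin{proof}
For $c\in\C$ and $x\ge0$, define $X,Y,Z$ by
\begin{align*}
X&=1+\int_\alpha^\infty\Phi'(T)\erfc\sqrt{(T+\alpha)x}\;dT,\\
Y\pm iZ&=\frac c{\sqrt\pi}\int_\alpha^\infty\frac{\Phi(T-2\alpha)\,e^{-Tx}}{(T\mp i\beta)\sqrt{T-\alpha}}\,dT,
\end{align*}
where $\erfc z=\frac2{\sqrt\pi}\int_z^\infty e^{-r^2}dr$. These functions are entire in $c$ and continuous on $[0,\infty)$. By dominated convergence, $(X,Y,Z)\to\e_1$ as $x\to\infty$, locally uniformly in $c$.

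For $x>0$, the identity $\frac d{dx}\erfc\sqrt{ax}=-\sqrt{a/(\pi x)}\,e^{-ax}$ and \eqref{delay} give
\[
\dot X=\frac{c^2e^{-\alpha x}}{\sqrt{\pi x}}\int_\alpha^\infty\frac{T\,\Phi(T-2\alpha)\,e^{-Tx}}{(T^2+\beta^2)\sqrt{T-\alpha}}\,dT=\Omega Y .
\]
Next we use $\Phi(r-\alpha)=1+\int_{\{T+\alpha<r\}}\Phi'(T)\,dT$ and $\int_a^\infty r^{-1/2}e^{-rx}dr=\sqrt{\pi/x}\,\erfc\sqrt{ax}$. By Fubini's theorem,
\[
\Big(\frac d{dx}\pm i\beta\Big)(Y\pm iZ)=-\frac{c\,e^{-\alpha x}}{\sqrt\pi}\int_0^\infty\Phi(r-\alpha)\frac{e^{-rx}}{\sqrt r}\,dr=-\Omega X .
\]
Thus $(X,Y,Z)$ solves \eqref{S}, and it equals $\W$ for $c\ge0$. Evaluating at $x=0$ gives \eqref{Aformula}.

For complex $c$, solutions of \eqref{S} satisfy $\big|\frac d{dx}|\V|\big|\le|\Omega||\V|$. The last bound follows, since $\int_0^\infty|\Omega|=|c|\sqrt{\pi/\alpha}$.
\end{proof}

For $\alpha=0$ we have $\Phi=e^{-c^2\arctan T}$ for $T\ge0$, and we recover the formula $A_1=e^{-\pi c^2/2}$ of \cite{GRV}.

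\subsection{The delay equation. Reality of the zeros}

\begin{prop}\label{real}
Let $\alpha\in(0,1]$. There is an infinite sequence $0<c_1\le c_2\le\cdots$ such that $F(\lambda)=\prod_{j\ge1}(1-\lambda/c_j^2)$.
\end{prop}

\begin{proof}
Let $\Im\lambda>0$. On the band $B=\{(T,S):\,S\le T\le S+2\alpha\}$ define
\[
H(T,S)=\Im\big(\lambda\Phi(S)\overline{\Phi(T)}\big),\qquad I(T,S)=\Im\big(\Phi(S)\overline{\Phi(T)}\big).
\]
Differentiating in $T$ and using \eqref{delay}, we find
\begin{align}
H(T,S)&=\Im\lambda\,|\Phi(S)|^2+|\lambda|^2\int_S^Tw(\sigma)\,I(S,\sigma-2\alpha)\,d\sigma,\label{H}\\
I(T,S)&=\int_S^Tw(\sigma)\,H(S,\sigma-2\alpha)\,d\sigma .\notag
\end{align}
The points $(S,\sigma-2\alpha)$ in these integrals belong to $B$.

Let $\nu(T)$ be the supremum of the negative parts of $H$ and $I$ over the points of $B$ whose first coordinate is at most $T$. This function is bounded and nondecreasing. Since $S\le\sigma$ in the integrals above,
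\[
\nu(T)\le(1+|\lambda|^2)\int_{-\infty}^Tw(\sigma)\nu(\sigma)\,d\sigma ,
\]
and Gronwall's lemma gives $\nu=0$. So \eqref{H} yields $H(T,S)\ge\Im\lambda\,|\Phi(S)|^2$ on $B$. Therefore, if $\Phi(S)\ne0$, then $\Phi$ has no zero in $[S,S+2\alpha]$. By induction, $\Phi(T)\ne0$ for all $T$.

Since $F(0)=1$, Hurwitz's theorem shows that $F$ has no zero with $\Im\lambda>0$. By conjugation it has none with $\Im\lambda<0$, and $F\ge1$ on $(-\infty,0]$ by \eqref{rods}. By Proposition \ref{repr}, $F$ has order at most $1/2$, so Hadamard's theorem gives the product. It is infinite because $F'(0)=-\pi/2\neq0$ and $|F|\le1$ on $[0,\infty)$.
\end{proof}

\subsection{The limiting vector. Asymptotics for large $c$}\label{large}

In the rest of Section \ref{sec3} we assume $\alpha>0$ and use $\alpha x$ as the independent variable, which we again call $x$. With
\[
\delta=\beta/\alpha,\qquad \mu=c/\sqrt\alpha,\qquad\text{so that}\quad\kappa=\pi\delta/2,
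\]
system \eqref{S} becomes
\begin{equation}\label{S2}
\dot{\V}=\V\times(\delta\e_1+\Omega\e_3),\qquad\Omega(x)=\mu\,e^{-x}x^{-1/2}.
\end{equation}
As is classical, if
\begin{equation}\label{spinor}
\dot u=\frac{i\delta}2u+\frac\Omega2v,\qquad \dot v=-\frac\Omega2u-\frac{i\delta}2v,
\end{equation}
then the vector
\begin{equation}\label{hopf}
\V=\big(|u|^2-|v|^2,\ 2\Re(\bar uv),\ 2\Im(\bar uv)\big)
\end{equation}
solves \eqref{S2} and has length $|u|^2+|v|^2$. In this subsection $\delta>0$ and $\mu>0$.

\begin{lemma}\label{bounds}
For $x>0$,
\begin{equation}\label{ends}
|\W(x)-\e_1|\le\Omega(x),\qquad|\U(x)-\e_3|\le4\delta/\Omega(x).
\end{equation}
Moreover, for an absolute constant $C$,
\begin{equation}\label{adiab}
(A_1^2+A_2^2)^{1/2}\le C\,(\delta^{-1}+\delta\mu^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The function $\W-\e_1$ solves \eqref{S2} with a source of length $\Omega$. Hence $|\W-\e_1|\le\int_x^\infty\Omega\le\Omega(x)$.

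Let $k=\delta/\Omega$, which increases from $0$. Then $\frac d{dx}(U_3+kU_1)=\dot kU_1$, and so
\[
|\U(x)-\e_3|^2=2(1-U_3(x))\le4k(x)\sup_{[0,x]}|\U-\e_3| .
\]
This gives the second bound in \eqref{ends}.

For \eqref{adiab}, put $\gamma=\arctan k$ and $\rho=(\Omega^2+\delta^2)^{1/2}$, and let
\[
p=U_1\sin\gamma+U_3\cos\gamma,\qquad \zeta=U_1\cos\gamma-U_3\sin\gamma+iU_2 .
\]
Then $\dot p=\dot\gamma\Re\zeta$ and $\dot\zeta=-i\rho\zeta-\dot\gamma p$. Also $\zeta(0)=0$, and $|\zeta|^2=1-p^2\to A_1^2+A_2^2$ at infinity. With $\varepsilon=\dot\gamma/\rho$, an integration by parts gives
\[
|\zeta(x)|=\Big|\int_0^x\varepsilon p\;d\big(e^{i\int\rho}\big)\Big|\le(2+\pi/2)\sup\varepsilon+\operatorname{Var}\varepsilon .
\]
Finally,
\[
\varepsilon=\delta^{-1}\Big(1+\frac1{2x}\Big)\sin^2\gamma\cos\gamma=\delta\mu^{-2}\Big(x+\frac12\Big)e^{2x}\cos^3\gamma .
\]
We use the first expression on $[1,\infty)$ and the second on $(0,1]$. In each case the factors that follow $\delta^{-1}$ or $\delta\mu^{-2}$ are monotone and bounded by absolute constants. This proves \eqref{adiab}.
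\end{proof}

Define $x_\mu$ by $\Omega(x_\mu)=1$. As $\mu\to\infty$, we have $x_\mu\sim\ln\mu$ and $\Omega(x_\mu+y)\to e^{-y}$ locally uniformly in $y\in\R$. The limiting system is Demkov's model \cite{Demkov},
\begin{equation}\label{demkov}
\frac{d\V}{dy}=\V\times(\delta\e_1+e^{-y}\e_3).
\end{equation}
By \eqref{ends} and the Arzel\`a--Ascoli theorem, $\U(x_\mu+\cdot)$ and $\W(x_\mu+\cdot)$ converge locally uniformly along subsequences to solutions $\U^\delta$ and $\W^\delta$ of \eqref{demkov} such that
\begin{equation}\label{ends2}
|\W^\delta(y)-\e_1|\le e^{-y},\qquad|\U^\delta(y)-\e_3|\le4\delta e^{y}.
\end{equation}
The distance between two solutions is constant, so \eqref{ends2} determines $\U^\delta$ and $\W^\delta$. Hence the convergence holds as $\mu\to\infty$. The same argument shows that $\U^\delta(y)$ is continuous in $\delta$.

\begin{lemma}\label{limit}
As $y\to-\infty$,
\begin{equation}\label{bessel}
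\W^\delta(y)=\Big(\frac{\cos e^{-y}}{\cosh\kappa},\ \frac{\sin e^{-y}}{\cosh\kappa},\ \tanh\kappa\Big)+o(1).
\end{equation}
Moreover, $\U^\delta\cdot\W^\delta=\tanh\kappa$, and
\begin{equation}\label{cross}
\lim_{R\to\infty}\int_{-R}^R(\W^\delta\times\U^\delta)_1\,dy=\frac{\pi}{2\cosh^2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=e^{-y}/2$ and $\nu=-(1+i\delta)/2$. By the recurrence relations for Bessel functions,
\[
(u,v)=e^{i\delta y/2}\,\Gamma(1+\nu)\,(z/2)^{-\nu}\big(J_\nu(z),J_{\nu+1}(z)\big)
\]
solves \eqref{spinor} with $\Omega=e^{-y}$. Since $(|u|,|v|)\to(1,0)$ as $y\to+\infty$, the associated vector \eqref{hopf} is $\W^\delta$. We have $|\Gamma(1+\nu)|^2=\pi/\cosh\kappa$ and, as $z\to\infty$ (see \cite[9.2.1]{AS}),
\[
\big(J_\nu(z),J_{\nu+1}(z)\big)=\sqrt{2/(\pi z)}\,\big((\cos\phi,\sin\phi)+O(1/z)\big),\qquad\phi=z+i\kappa/2 .
\]
Then \eqref{bessel} follows from $|\cos\phi|^2-|\sin\phi|^2=\cos2z$ and $2\,\overline{\cos\phi}\,\sin\phi=\sin2z+i\sinh\kappa$. Letting $y\to-\infty$ in the constant $\U^\delta\cdot\W^\delta$ shows that it equals $\tanh\kappa$.

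For $\delta'\ne\delta$, we have
\[
\frac d{dy}(\U^{\delta'}\cdot\W^\delta)=(\delta'-\delta)(\W^\delta\times\U^{\delta'})_1 .
\]
By \eqref{ends2}, $\U^{\delta'}\cdot\W^\delta$ tends to $\U^{\delta'}\cdot\W^{\delta'}$ at $+\infty$ and to $\tanh\kappa$ at $-\infty$. Hence
\[
\lim_{R\to\infty}\int_{-R}^R(\W^\delta\times\U^{\delta'})_1\,dy=\frac{\tanh(\pi\delta'/2)-\tanh(\pi\delta/2)}{\delta'-\delta}.
\]
Again by \eqref{ends2}, $|(\W^\delta\times(\U^{\delta'}-\U^\delta))_1|\le Ce^{-|y|}$ for $\delta'$ near $\delta$. Letting $\delta'\to\delta$, dominated convergence gives \eqref{cross}.
\end{proof}

\begin{prop}\label{asymp}
Fix $\delta>0$. As $\mu\to\infty$,
\begin{gather}
A_3\to\tanh\kappa,\qquad e^{-i\sqrt\pi\mu}(A_1+iA_2)\to\frac1{\cosh\kappa},\label{as1}\\
\partial_\mu\A=\sqrt\pi\,\e_3\times\A+O\Big(\frac1{\mu\ln^2\mu}\Big),\label{as2}\\
\partial_\mu A_3\sim\frac{\kappa}{2\cosh^2\kappa}\,\frac1{\mu\ln^2\mu}.\label{as3}
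\end{gather}
\end{prop}

\begin{proof}
We use the functions
\begin{equation}\label{EG}
G(x)=\int_0^\infty e^{-r}\sqrt{\frac x{x+r}}\,dr,\qquad E(x)=\int_x^\infty\frac{e^{-r}}{\sqrt r}\,dr=\frac{e^{-x}}{\sqrt x}\,G(x).
\end{equation}
Thus $G\Omega=\mu E=\int_x^\infty\Omega$, with $G(0)=0$, $G(\infty)=1$ and $E(0)=\sqrt\pi$.

\emph{Step 1: the limits.} First, $A_3=\U\cdot\W\to\U^\delta\cdot\W^\delta=\tanh\kappa$. Next, let $\Xi=e^{-i\mu E}(W_1+iW_2)$ and $k=\delta/\Omega$. Then $\dot\Xi=kW_3\frac d{dx}e^{-i\mu E}$. Since $k\le\dot k$ and $|\dot W_3|\le\delta$, an integration by parts gives
\[
|\Xi(x)-\Xi(0)|\le(2+\delta)k(x).
\]
Take $x=x_\mu-R$ and let $\mu\to\infty$, so that $k(x)\to\delta e^{-R}$ and $\mu E(x)\to e^R$. Then let $R\to\infty$. By \eqref{bessel}, $\Xi(0)\to1/\cosh\kappa$. This proves \eqref{as1}.

\emph{Step 2: a formula for the derivative.} Let $\vec Q=\mu\partial_\mu\W+G\dot{\W}$. Since $\frac d{dx}(G\Omega)=-\Omega=-\mu\partial_\mu\Omega$,
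\[
\dot{\vec Q}=\vec Q\times(\delta\e_1+\Omega\e_3)+\delta\dot G\,\W\times\e_1 .
\]
By Proposition \ref{repr} and Cauchy's estimates, $\vec Q(\infty)=0$. Also $\vec Q(0)=\mu\partial_\mu\A-\sqrt\pi\mu\,\e_3\times\A$. Let $\V$ be a solution of \eqref{S2} of unit length, and put $\vec P=\W\times\V$. Integrating the derivative of $\vec Q\cdot\V$, we get
\begin{equation}\label{deriv}
\mu\,(\partial_\mu\A-\sqrt\pi\,\e_3\times\A)\cdot\V(0)=\delta\int_0^\infty\dot G\,P_1\,dx .
\end{equation}

\emph{Step 3: the integral concentrates near $x_\mu$.} We have $\dot G=x^{-1/2}g$, where
\[
g(x)=\frac12\int_0^\infty\frac{re^{-r}}{(x+r)^{3/2}}\,dr .
\]
The function $g$ is positive, bounded and decreasing. It satisfies $|\dot g|\le3g/(2x)$, and $g\sim\frac12x^{-3/2}$ at infinity. So $\dot G$ is decreasing and $\dot G\sim1/(2x^2)$. It also follows that $h=\dot G/\Omega=\mu^{-1}e^xg$ satisfies
\[
h(0)+\int_0^x(h+|\dot h|)\le Ch(x),\qquad x\ge0 .
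\]
Since $\vec P$ solves \eqref{S2}, we have $\dot GP_1=h(\delta P_3-\dot P_2)$, which we integrate by parts on $(0,x)$. On $(x,\infty)$ we use $|P_1|\le|\W-\e_1|\le\Omega$. With $C$ depending only on $\delta$, this gives
\begin{equation}\label{tails}
\Big|\int_0^x\dot GP_1\Big|\le C\,\frac{\dot G(x)}{\Omega(x)},\qquad
\Big|\int_x^\infty\dot GP_1\Big|\le\dot G(x)\,\Omega(x).
\end{equation}
Taking $x=x_\mu$ proves \eqref{as2}.

Finally, take $\V=\U$ and apply the two bounds \eqref{tails} at $x_\mu-R$ and $x_\mu+R$ respectively. Since $\dot G(x_\mu+y)/\dot G(x_\mu)\to1$ uniformly for $|y|\le R$,
\[
\limsup_{\mu\to\infty}\Big|\frac1{\dot G(x_\mu)}\int_0^\infty\dot GP_1\,dx-\int_{-R}^R(\W^\delta\times\U^\delta)_1\,dy\Big|\le Ce^{-R}.
\]
Now \eqref{as3} follows from \eqref{deriv}, \eqref{cross} and $\dot G(x_\mu)\sim1/(2\ln^2\mu)$.
\end{proof}

\subsection{The limiting vector. Bounds from the complex plane}

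Solutions of \eqref{spinor} are entire functions of $\sqrt x$. We consider them on the closed upper half-plane, with the principal square root. Along any curve, $q=|u|^2-|v|^2$ satisfies
\begin{equation}\label{dq}
dq=2\Re(\Omega\,dx)\Re(\bar uv)-\delta\,(|u|^2+|v|^2)\Im(dx).
\end{equation}
On the negative axis,
\[
\Omega(-y)=-i\varpi(y),\qquad\text{where}\quad\varpi(y)=\mu e^yy^{-1/2}\ge\mu\sqrt{2e},
\]
so $q$ is constant there. Since $\Omega$ decays exponentially, the limits
\[
u_\infty=\lim e^{-i\delta x/2}u,\qquad v_\infty=\lim e^{i\delta x/2}v
\]
exist as $\Re x\to+\infty$, uniformly for $0\le\Im x\le\pi/2$. They can be prescribed arbitrarily.

\begin{lemma}\label{first}
If $0<\mu\le\delta/\sqrt{2e}$, then $A_1\ge e^{-\kappa}$.
\end{lemma}

\begin{proof}
Take $(u_\infty,v_\infty)=(1,0)$. Then \eqref{hopf} is $\W$ on the positive axis, and $A_1=q(0)=q(-1/2)$. The curve $x=-\eta\cot2\eta+i\eta$, $0<\eta<\pi/2$, runs from $-1/2$ to $+\infty+i\pi/2$. On it,
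\[
xe^{2x}=-\frac{\eta}{\sin2\eta}\,e^{-2\eta\cot2\eta}\le-\frac1{2e}.
\]
So $\Omega$ is purely imaginary on this curve, and $|\Omega|\le\mu\sqrt{2e}\le\delta$. By \eqref{dq}, $q$ is nonincreasing in $\eta$. Its limit as $\eta\to\pi/2$ is $e^{-\kappa}$.
\end{proof}

\begin{lemma}\label{envelope}
On the set $\{\delta\ge0,\ \mu>\delta/\sqrt{2e}\}$ there is a continuous function $\chi(\mu,\delta)\in(-\pi/2,0]$ such that $\chi(\mu,0)=0$ and, for $\delta>0$,
\[
A_3\cos\chi-A_2\sin\chi<\tanh\kappa .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a solution that decays along the negative axis.} Choose $\chi_0\in(0,\pi/2)$ with $\mu\sqrt{2e}\sin\chi_0>\delta$. For the equation
\[
\psi'(y)=\varpi(y)\sin\psi(y)+\delta,
\]
the interval $[-\chi_0,0]$ is invariant as $y$ decreases. Taking a limit of solutions that start from $0$ at points $y_n\to\infty$, we obtain a solution $\psi:[0,\infty)\to[-\chi_0,0]$.

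This solution is unique, because the distance between two such solutions would grow at least like $\exp(\cos\chi_0\int\varpi)$. By uniqueness and compactness, $\chi:=\psi(0)$ is independent of $\chi_0$ and continuous in $(\mu,\delta)$. It vanishes if $\delta=0$.

A direct computation shows that
\[
u(-y)=\frac1{\sqrt2}\exp\Big(-\frac12\int_0^y\varpi\cos\psi-\frac i2\psi(y)\Big),\qquad v(-y)=i\,\overline{u(-y)}
\]
solves \eqref{spinor} on the negative axis and tends to $0$ as $y\to\infty$. We continue this solution to the upper half-plane. On the positive axis its vector \eqref{hopf} has $\V(0)=(0,-\sin\chi,\cos\chi)$. Evaluating $\V\cdot\W$ and $|\V|$ at $0$ and at $+\infty$, we obtain
\begin{equation}\label{D}
A_3\cos\chi-A_2\sin\chi=|u_\infty|^2-|v_\infty|^2,\qquad|u_\infty|^2+|v_\infty|^2=1.
\end{equation}

\emph{Step 2: a curve on which $q$ decreases.} The formulae \eqref{EG} extend to $\Im x>0$, where $G$ takes values in the open first quadrant. Write $x=\xi+i\eta$. For $0<\eta\le\pi/2$,
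\begin{equation}\label{deta}
\partial_\eta\Re E=-e^{-\xi}|x|^{-1/2}\sin\big(\eta+\tfrac12\arg x\big)<0 .
\end{equation}
At $\eta=0$ we have $\Re E>0$, with $\Re E=\sqrt\pi$ for $\xi\le0$. At $\eta=\pi/2$ we have
\[
\Re E=e^{-\xi}\,\Im\int_0^\infty e^{-r}(x+r)^{-1/2}dr<0 .
\]
So in this strip the set $\{\Re E=0\}$ is a smooth graph $\eta=\eta(\xi)\in(0,\pi/2)$, $\xi\in\R$.

Along the graph, $\Omega\,dx=-\mu\,dE$ is imaginary and $dx/G=-dE/E$ is real. Hence $\eta'(\xi)=\Im G/\Re G>0$. By \eqref{dq}, $q$ is strictly decreasing in $\xi$ along the graph when $\delta>0$.

\emph{Step 3: the two ends of the curve.} Let $\xi=-y\le-1$ and $0\le\eta\le\pi/2$. Then $|x|\le2y$ and $\pi/2\le\eta+\frac12\arg x\le\pi/2+\eta$. Integrating \eqref{deta} from the real axis to the graph gives
\[
\sqrt\pi\ge e^y(2y)^{-1/2}\sin\eta(-y).
\]
So $\eta(-y)\varpi(y)$ is bounded for $y\geq1$. On the segment from $-y$ to $-y+i\eta(-y)$ we have $|\Omega|\le\varpi(y)$. By Gronwall's lemma and Step 1, $(u,v)\to0$ along the graph as $\xi\to-\infty$.

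It follows that the limit of $q$ at the other end is negative. With $\eta_\infty=\lim_{\xi\to+\infty}\eta(\xi)\le\pi/2$, this reads
\[
|u_\infty|^2e^{-\delta\eta_\infty}-|v_\infty|^2e^{\delta\eta_\infty}<0 .
\]
Thus $|u_\infty|^2<e^{2\kappa}|v_\infty|^2$, and the claim follows from \eqref{D}.
\end{proof}

\begin{prop}\label{lobes}
Let $\delta>0$, and let $\mu_j=c_j/\sqrt\alpha$ with $c_j$ as in Proposition \ref{real}. Then $\delta/\sqrt{2e}<\mu_1<\mu_2<\cdots$, and each interval $(\mu_j,\mu_{j+1})$ contains a point where $|A_1|>1/\cosh\kappa$.
\end{prop}

\begin{proof}
Lemma \ref{first} gives $\mu_1>\delta/\sqrt{2e}$. For $\mu>\delta/\sqrt{2e}$, let
\[
K=A_2\cos\chi+A_3\sin\chi,\qquad L=A_3\cos\chi-A_2\sin\chi .
\]
Then $A_1^2+K^2+L^2=1$ and $A_3=K\sin\chi+L\cos\chi$. If $K=0$, Lemmas \ref{positive} and \ref{envelope} give $0<L<\tanh\kappa$. Therefore
\begin{equation}\label{K0}
K=0\quad\Longrightarrow\quad|A_1|>1/\cosh\kappa .
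\end{equation}
In particular, $K(\mu_j)\ne0$ for every $j$ and every $\delta>0$.

We now let $\delta$ vary in $[0,\infty)$. Since $\Omega$ is integrable, $\A$ is jointly continuous in $(\mu,\delta)\in\C\times[0,\infty)$. All zeros of $A_1$ are real, so by Hurwitz's theorem each $\mu_j$ is continuous in $\delta$. For $\delta=0$ we have $A_1=\cos\sqrt\pi\mu$ and $K=\sin\sqrt\pi\mu$, so $K(\mu_j)=(-1)^{j-1}$. By continuity, $(-1)^{j-1}K(\mu_j)>0$ for all $\delta$.

Hence $\mu_j<\mu_{j+1}$, and $K$ vanishes between these two points. We conclude by \eqref{K0}.
\end{proof}

\section{Proof of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{vector}]
Part (i) is Lemma \ref{positive}. Part (ii) follows from Propositions \ref{repr}, \ref{real} and \ref{lobes}.

For (iii), by \eqref{as2} the $\mu$-derivative of $e^{-i\sqrt\pi\mu}(A_1+iA_2)$ is $O(\mu^{-1}\ln^{-2}\mu)$. We integrate this bound and \eqref{as3} from $\mu$ to $\infty$, use the limits \eqref{as1}, and substitute $\mu=c/\sqrt\alpha$.
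\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{vector}(ii),
\[
\frac{\partial_cA_1}{A_1}=\sum_{j\ge1}\Big(\frac1{c-c_j}+\frac1{c+c_j}\Big).
\]
This function vanishes at $c=0$ and is strictly decreasing between its poles. So $A_1$ decreases strictly from $1$ to $0$ on $[0,c_1]$. In each interval $(c_j,c_{j+1})$, $A_1$ has exactly one critical point $d_j$, and $|A_1|$ increases strictly before $d_j$ and decreases strictly after it. Define
\[
\vartheta_j=2\arccos|A_1(d_j)| .
\]
Then $\vartheta_j>0$ by Theorem \ref{vector}(i), and $\vartheta_j<\vartheta_*$ by Theorem \ref{vector}(ii).

(i) Let $0<\vartheta<\pi$. The equation $|A_1|=\cos(\vartheta/2)$ has one solution in $(0,c_1)$. In $(c_j,c_{j+1})$ it has two, one or none according as $\vartheta_j<\vartheta$, $\vartheta_j=\vartheta$ or $\vartheta_j>\vartheta$. So \eqref{count} follows from \eqref{Nlevel}. If $\vartheta=0$, then $c=0$ by Theorem \ref{vector}(i), and the only solution is the constant one. If $\vartheta=\pi$, each $c_j$ gives a circle of solutions, which are rotations of one another about $\A^+$.

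(ii) By \eqref{as1} and \eqref{as2}, the function $A_1-\cos(\sqrt\pi\mu)/\cosh\kappa$ and its derivative tend to $0$ as $\mu\to\infty$. Hence there is an integer $j_0$ such that
\[
d_j=(j+j_0)\sqrt{\pi\alpha}+o(1).
\]
At $c=d_j$ we have $\partial_\mu A_1=0$, so the first component of \eqref{as2} gives $A_2(d_j)=O(1/j)$. Therefore
\[
\sin(\vartheta_j/2)=\big(A_2(d_j)^2+A_3(d_j)^2\big)^{1/2}=A_3(d_j)+O(j^{-2}).
\]
By Theorem \ref{vector}(iii), $A_3(d_{j+1})-A_3(d_j)$ is asymptotic to a positive multiple of $1/(j\ln^2j)$. This dominates the error, so $\vartheta_{j+1}>\vartheta_j$ for large $j$. The same theorem gives
\[
\sin(\vartheta_*/2)-\sin(\vartheta_j/2)\sim\frac{\kappa}{2\cosh^2\kappa\,\ln j}.
\]
Since $\cos(\vartheta_*/2)=1/\cosh\kappa$, the stated asymptotics follow.

(iii) All the $\vartheta_j$ lie in $(0,\vartheta_*)$ and converge to $\vartheta_*$. So their minimum exists and is positive. The set $\{j:\vartheta_j\le\vartheta\}$ is finite if $\vartheta<\vartheta_*$, while $\vartheta_j<\vartheta$ for every $j$ if $\vartheta\ge\vartheta_*$. The assertions on existence, uniqueness and infinite multiplicity now follow from (i). By (ii), as $\varepsilon\to0^+$, the number of $j$ with $\vartheta_*-\vartheta_j\ge\varepsilon$ is $\exp\big((1+o(1))\,\kappa/(\varepsilon\cosh\kappa)\big)$. The same holds with strict inequality, and this gives the formula for $\ln N_\alpha$.

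(iv) It suffices to treat $\alpha\le1/2$. By \eqref{adiab} and $d_j^2>\beta^2/(2e\alpha)$,
\[
\cos(\vartheta_j/2)\le C\Big(\frac\alpha\beta+\frac\beta{d_j^2}\Big)\le C(1+2e)\,\frac\alpha\beta\qquad\text{for all }j .
\]
Hence $\pi-\vartheta_u\le C'\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\lambda=c^2$, and let all constants depend only on $M$. The function $\sqrt{T^2-\alpha^2}$ is concave on $[\alpha,\infty)$, so $0\le\theta(T)-\theta(T-2\alpha)\le\sqrt8\,\alpha$ for all $T$. By \eqref{delay}, $|\Phi(T)-\Phi(T-2\alpha)|\le C\alpha$. Equation \eqref{delay} also gives
\begin{equation}\label{duhamel}
e^{c^2\theta(T)}\Phi(T)=1-c^2\int_{-\infty}^Te^{c^2\theta(S)}\big(\Phi(S-2\alpha)-\Phi(S)\big)\,d\theta(S).
\end{equation}
So $\Phi=e^{-c^2\theta}+O(\alpha)$ uniformly in $T$, and in particular $A_1=e^{-\pi c^2/2}+O(\alpha)$.

For $r\ge0$ we have $|\theta(r-\alpha)-\arctan r|\le2\alpha$, and hence
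\[
\Phi(r-\alpha)=e^{-c^2\arctan r}+O(\alpha).
\]
Moreover $|r+\alpha-i\beta|\ge(1+r^2)^{1/2}$ and $|(r+\alpha-i\beta)-(r-i)|\le2\alpha$. Thus the integrand in \eqref{Aformula} differs from its value at $\alpha=0$ by at most $C\alpha\,r^{-1/2}(1+r^2)^{-1/2}$, which is integrable. This proves the estimate.

For the expansion, let $T\to\infty$ in \eqref{duhamel} and use $\theta\in(0,\pi/2)$ as the integration variable, so that $S=(\alpha^2+\tan^2\theta)^{1/2}$. For fixed $\theta$, as $\alpha\to0^+$,
\[
\frac{\Phi(S-2\alpha)-\Phi(S)}\alpha=\frac{c^2}\alpha\int_{S-2\alpha}^Sw(T)\Phi(T-2\alpha)\,dT\longrightarrow2c^2e^{-c^2\theta}\cos^2\theta .
\]
This quotient is uniformly bounded. By dominated convergence,
\[
e^{\pi c^2/2}A_1=1-2c^4\alpha\int_0^{\pi/2}\cos^2\theta\,d\theta+o(\alpha)=1-\frac\pi2c^4\alpha+o(\alpha).\qedhere
\]
\end{proof}

\end{document}
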